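\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\FN}{F_N}
\newcommand{\G}{\mathbf G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Legal loops, irreducibility and indices for free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from first principles, of the theorem of
Coulbois and Lustig on legalizing train track maps. All three of its
conclusions come from the fact that such a map eventually makes every
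loop legal. Full irreducibility follows by counting edges in a
covering graph, and the index list by approximating pairs of
attractors by axes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FN$ be a free group of finite rank $N\geq 2$. An element of
$\Out(\FN)$ is {\em iwip}, or {\em fully irreducible}, if none of its
positive powers preserves the conjugacy class of a non-trivial proper
free factor. Such an automorphism is represented by a train track map
$f:\Gamma\to\Gamma$ (see \cite{BH}), which sorts the edges at each
vertex of $\Gamma$ into {\em gates}. Coulbois and Lustig showed that,
after composing $f$ with a {\em legalizing} map, one can read the
behavior at infinity of the resulting automorphism from this gate
structure $\G(f)$. We give a new proof of their result, whose terms
are recalled below and in \S\ref{sec:notation}.

\begin{thm}[{\cite[Theorem 1.1]{CL}}]\label{thm:main}
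Suppose that $f:\Gamma\to\Gamma$ is a train track representative of an
iwip automorphism of $\FN$, with positive transition matrix. Suppose
that $g:\Gamma\to\Gamma$ is a homotopy equivalence and a gate-stable,
legalizing train track morphism for $\G(f)$. Put $h=f\circ g$. Then:
\begin{enumerate}
\item $h$ is a train track map, and the element $\phi\in\Out(\FN)$
  which it represents is iwip.
\item $h$ has no periodic INP, and $\phi$ has no non-trivial periodic
  conjugacy class.
\item The stable index list of $\phi$ equals the gate index list of
  $f$.
\end{enumerate}
\end{thm}

The two lists in (3) are defined as follows. A fixed point
$X\in\partial\FN$ of $\Phi\in\Aut(\FN)$ is an {\em attractor} if
$\Phi^n(Z)\to X$ for all $Z$ in some neighborhood of $X$ in
$\partial\FN$. Let $a(\Phi)$ be the number of attractors. When $\Phi$
has trivial fixed subgroup, as (2) guarantees here, its {\em index} in
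the sense of \cite{GJLL} is
\[
\ind(\Phi)=\frac{a(\Phi)}{2}-1 .
\]
Two automorphisms are {\em isogredient} if they are conjugate by an
inner automorphism. The {\em index list} of $\phi^t$ has one entry
$\ind(\Phi)$ for each isogredience class of representatives $\Phi$ of
$\phi^t$ with $\ind(\Phi)>0$. The {\em stable index list} of $\phi$ is
the index list of $\phi^t$ for all sufficiently divisible $t\geq1$.

A vertex $v$ of $\Gamma$ is {\em essential} if it is $f$-periodic and
the set $\G_v$ of gates at $v$ has at least three elements. The {\em
gate index list} of $f$ has one entry $|\G_v|/2-1$ for each essential
vertex $v$. Theorem~\ref{thm:main} is the tool by which prescribed
index lists are realized in \cite{CL2}.

The proof in \cite{CL} has three stages. Periodic INPs are excluded
through the dynamics of long turns of a fixed length. Full
irreducibility is then quoted from the criterion of J\"ager and
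Lustig~\cite{JL}, whose proof uses $\mathbb R$-trees and relative
train tracks. Finally, both lists are compared with the branch points
of the forward limit $\mathbb R$-tree, using \cite{GJLL} and
\cite{GL}.

Other routes to the last two stages are available. There are
irreducibility criteria due to Pfaff~\cite{Pf} and to
Kapovich~\cite{Ka1,Ka2}. The most elementary proof we know is
Kapovich's, which adapts \cite[Lemma 2.1 and Proposition 2.4]{BFH}. It
finds a leaf of the attracting lamination in the core graph of a
periodic free factor, completes that core to a finite cover, lifts a
power of the map, and shows that the lift has connected Whitehead
graphs and an irreducible transition matrix. (See \cite{Mu} for an
extension to endomorphisms.) Attractors can be related to fixed
directions by the theory of principal lifts of relative train track
maps, due to Feighn and Handel \cite[\S3]{FH}.

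The present proof quotes none of these results. It uses no
laminations, auxiliary finite covers, $\mathbb R$-trees,
Perron--Frobenius theory or structure theory of Nielsen paths. It
starts from the fact that $h$ at least halves the number of illegal
turns of a loop, which gives (2). The two further steps are the
contribution of this note.

For (1), consider the covering graph of a periodic subgroup. Its legal
loops form a finite invariant subgraph. The lifted map is injective on
fibers, so this subgraph has equally many edges over each edge of
$\Gamma$, and this forces it to be the whole cover
(\S\ref{sec:iwip}).

For (3), the line between two attractors is a limit of legal axes, and
so is legal. Since legal segments are stretched, the convex hull of
the attractors has at most one branch point (\S\ref{sec:index}).

The remaining ingredients are known, and we prove them in the form
needed. Lemma~\ref{lem:basic} collects observations from \cite{CL},
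and the halving is noted for paths in \cite[\S5]{CL}. That loops
become legal in the absence of INPs is classical; see \cite[\S3]{KL}.
Lemma~\ref{lem:connected} is a version of the vertex blow-up of
\cite{BH,JL,Ka1}. The action of a lifted map on fibers already plays a
role, for finite covers, in the argument of \cite{BFH,Ka1}. The
construction of attractors from eigenrays is standard; see
\cite{GJLL,FH}.

\section{Notation and conventions}\label{sec:notation}

The graph $\Gamma$ is finite and connected, has no vertex of valence
$1$, and is marked by $\pi_1\Gamma\cong\FN$. Edges are oriented and
have length $1$, and $\bar e$ is the reverse of $e$. The maps $f$ and
$g$ send vertices to vertices and, as usual, run through the image of
each edge at constant speed. That image is a non-trivial edge path,
and $Df(e)$ denotes the first edge of $f(e)$. Positivity of the
transition matrix means that every $f(e)$ crosses every edge, in one
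direction or the other.

A {\em loop} is a non-contractible closed edge path, read cyclically.
We write $[\gamma]$ for the reduced form of a path, or the cyclically
reduced form of a loop. A {\em turn} is a pair $(a,b)$ of edges with
the same initial vertex. A path or loop {\em crosses} this turn if it
contains $\bar ab$ or $\bar ba$.

That $f$ is a {\em train track map} means that all paths $f^s(e)$ are
reduced. Two edges $a,b$ at a vertex lie in the same {\em gate} of
$\G=\G(f)$ if $Df^s(a)=Df^s(b)$ for some $s\geq1$. A turn is {\em
illegal} if its edges lie in one gate, and {\em legal} otherwise. In
particular $(a,a)$ is illegal. A path or loop is {\em legal} if it
crosses only legal turns, and it is then reduced. A {\em train track
morphism} sends legal paths to legal paths. Directly from the
definition of $\G$, the map $f$ is such a morphism, and it induces an
injection $\G_v\to\G_{f(v)}$ at each vertex $v$.

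\begin{defn}[\cite{CL}]
(a) The morphism $g$ is {\em gate-stable} if it fixes all vertices and
$Dg(e)$ lies in the gate of $e$ for every edge $e$.

\smallskip\noindent
(b) A {\em long turn} is a pair $(\gamma,\gamma')$ of non-trivial
legal edge paths that leave one vertex by distinct edges. It is legal
or illegal according to the turn formed by these edges. It is {\em
$g$-long} if neither of $g(\gamma)$, $g(\gamma')$ is an initial
subpath of the other. Deleting their maximal common initial subpath
then leaves a long turn, its {\em $g$-image}. The morphism $g$ is {\em
legalizing} if the $g$-image of each illegal $g$-long turn is legal.

\smallskip\noindent
(c) A {\em periodic INP} of $h$ is a reduced concatenation $\eta$ of
two non-trivial legal paths such that $[h^t(\eta)]=\eta$ for some
$t\geq1$. Its endpoints need not be vertices.
\end{defn}

Let $T$ be the universal cover of $\Gamma$, so that $\partial
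T=\partial\FN$. Every cover of $\Gamma$ carries the lifted gate
structure. Besides covering space theory, we use only the following
textbook facts.
\begin{enumerate}
\item[(F1)] A free factor of $\FN$ contained in a subgroup $B$ is a
  free factor of $B$. Hence nested free factors of equal rank are
  equal.
\item[(F2)] The relation $H(wx)=\Phi(w)H(x)$, for $w\in\FN$ and $x\in
  T$, defines a bijection between the lifts $H:T\to T$ of $h^t$ and
  the representatives $\Phi$ of $\phi^t$. Each $H$ is a
  quasi-isometry, and extends continuously to $\partial T$ by the
  action of $\Phi$.
\item[(F3)] The pairs $(w^-,w^+)$ of ends of the axes of elements
  $w\neq1$ are dense in $\partial T\times\partial T$.
\end{enumerate}

From now on $f$, $g$, $h$ and $\phi$ are as in
Theorem~\ref{thm:main}.

\section{Gates and crossed turns}\label{sec:gates}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] The map $h$ is a train track morphism, and hence a train
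  track map. Every $h(e)$ crosses every edge, and $h$ at least doubles
  the length of every legal path.
\item[(b)] Every $f(e)$ is a subpath of some $h(e')$.
\item[(c)] The maps $f$ and $h$ agree on vertices, and $Df(e)$ and
  $Dh(e)$ lie in the same gate for every edge $e$.
\item[(d)] The map $Dh$ is constant on each gate.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both $f$ and $g$ preserve legality, $g$ contracts no edge, and
each $f(e)$ crosses all edges, of which there are at least two.

(b) The image of $g$ is a subgraph which carries $\pi_1\Gamma$. As
there is no vertex of valence $1$, it is all of $\Gamma$. So $e$
occurs in some $g(e')$.

(c) The map $g$ fixes all vertices and gates, and $f$ maps gates into
gates.

(d) Suppose that $a,b$ lie in one gate and $Dg(a)\neq Dg(b)$. Then
$(a,b)$ is an illegal $g$-long turn with $g$-image $(g(a),g(b))$. By
gate-stability this image is illegal, although $g$ is legalizing. So
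$Dg$ is constant on each gate, and therefore so is $Dh$.
\end{proof}

The next lemma is the only place where we use that $f$ represents an
iwip automorphism.

\begin{lem}\label{lem:connected}
Let $\sim$ be the smallest equivalence relation on edges such that
$a\sim b$ whenever the turn $(a,b)$ is illegal or is crossed by some
$h^s(e)$. Then any two edges with the same initial vertex are
equivalent.
\end{lem}

\begin{proof}
The map $Dh$ preserves both kinds of generating pairs, so it preserves
$\sim$. By Lemma~\ref{lem:basic}(c), so does $Df$.

Split each vertex of $\Gamma$ into its $\sim$-classes. The resulting
graph $\Gamma'$ has the same edges as $\Gamma$, and the initial vertex
of an edge is its class. All paths $h^s(e)$ are still paths in
$\Gamma'$. Since they cross every edge, $\Gamma'$ is connected. Since
they are reduced and arbitrarily long, $\Gamma'$ is not a tree. By
Lemma~\ref{lem:basic}(b) the paths $f(e)$ are also paths in $\Gamma'$.
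As $Df$ preserves $\sim$, the map $f$ induces a self-map of $\Gamma'$
compatible with the quotient map $\Gamma'\to\Gamma$.

Up to homotopy, identifying two vertices of a connected graph adds a
circle. Thus $B=\pi_1\Gamma'$ is a non-trivial free factor of $\FN$,
and it is proper unless $\Gamma'=\Gamma$. Some automorphism induced by
$f$ maps $B$ into $B$, and hence onto $B$ by (F1). Since $f$
represents an iwip automorphism, $\Gamma'=\Gamma$.
\end{proof}

\section{Long turns and legal loops}\label{sec:loops}

\begin{lem}\label{lem:one-turn}
If a reduced path $\eta$ crosses at most one illegal turn, then
$[h(\eta)]$ is legal.
\end{lem}

\begin{proof}
It suffices to show that $[g(\eta)]$ is legal, and we may assume that
$\eta=\bar\gamma\gamma'$ with $\gamma,\gamma'$ legal and meeting in an
illegal turn. If one of $g(\gamma)$, $g(\gamma')$ is an initial
subpath of the other, then $[g(\eta)]$ is a subpath of a legal path.
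Otherwise these two legal paths diverge at a turn, which does not
change if we extend $\gamma$ and $\gamma'$ to the ends of their last
edges. This turn is legal because $g$ is legalizing.
\end{proof}

\begin{prop}\label{prop:loops}
For every loop $c$ in $\Gamma$, the loop $[h^n(c)]$ is legal for all
large $n$.
\end{prop}

\begin{proof}
Reducing a loop never increases its number of illegal turns. Indeed,
cancelling $e\bar e$ removes the illegal turn in its middle and
replaces the two neighboring turns by a single one.

Let $c$ be cyclically reduced with $k\geq1$ illegal turns. Cut the
loop $c^2$ at every second illegal turn. This gives $k$ paths, each
crossing one illegal turn. By Lemma~\ref{lem:one-turn}, $h(c^2)$ is
homotopic to a cyclic concatenation of $k$ legal paths, some perhaps
trivial. So $[h(c^2)]=[h(c)]^2$ has at most $k$ illegal turns, and
$[h(c)]$ has at most $k/2$. Now iterate, and recall that legal loops
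stay legal.
\end{proof}

\begin{cor}\label{cor:no-inp}
There is no periodic INP for $h$, and no non-trivial $\phi$-periodic
conjugacy class.
\end{cor}

\begin{proof}
Let $\eta$ be a periodic INP, or the cyclically reduced loop of a
non-trivial periodic conjugacy class. Then $[h^t(\eta)]=\eta$ for
arbitrarily large $t$, so $\eta$ is legal by Lemma~\ref{lem:one-turn}
or Proposition~\ref{prop:loops}. But then $h^t(\eta)$ is reduced and
longer than $\eta$, a contradiction.
\end{proof}

\section{Legal loops in covering graphs}\label{sec:iwip}

\begin{prop}\label{prop:finite-index}
Let $A\neq\{1\}$ be a finitely generated subgroup of $\FN$ with
$\Phi(A)=A$, where $\Phi$ represents $\phi^t$ and $t\geq1$. Then $A$
has finite index in $\FN$.
\end{prop}

\begin{proof}
The lift $H$ associated to $\Phi$ descends to a self-map $\hat H$ of
the covering graph $\hat\Gamma=A\backslash T$ of $\Gamma$. This map is
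injective on each fiber: if $H(wx)\in A\cdot H(x)$, then $\Phi(w)\in
A$, and so $w\in A$.

Let $Y\subset\hat\Gamma$ be the union of all legal loops. It is
finite, because it lies in the core of $\hat\Gamma$. It is non-empty,
because for $1\neq w\in A$ and large $n$ the element $\Phi^n(w)\in A$
has a legal axis, by Proposition~\ref{prop:loops}. Moreover $\hat
H(Y)\subset Y$. For an edge $e$ of $\Gamma$, put
\[
S(e)=\{\text{initial vertices of the lifts of $e$ that lie in $Y$}\}.
\]
Note that $|S(e)|=|S(\bar e)|$.

For $m\geq1$, the map $\hat H^m$ sends the lifts of $e$ in $Y$ to
$|S(e)|$ lifts of the path $h^{tm}(e)$. These lie in $Y$ and start at
distinct vertices, so they are at distinct points at every moment. As
$h^{tm}(e)$ crosses every edge $e'$, we get $|S(e')|\geq|S(e)|$. Hence
all the sets $S(e)$ have the same cardinality $d$. This has two
consequences.

\smallskip\noindent
(i) {\em If some $h^s(e)$ crosses the turn $(a,b)$, then $S(a)=S(b)$.}
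By Lemma~\ref{lem:basic}(a), the path $h^{ts}(e)$ contains $h^s(e)$ or
its reverse, so it also crosses $(a,b)$. At that moment its $d$ lifts
found above pass through $d$ distinct vertices, all in $S(a)\cap
S(b)$.

\smallskip\noindent
(ii) {\em If the turn $(a,b)$ is illegal, then $S(a)=S(b)$.} By
Lemma~\ref{lem:basic}(d), $Dh^t(a)$ and $Dh^t(b)$ are the same edge
$e$. So $\hat H$ maps both $S(a)$ and $S(b)$ into $S(e)$. All three
sets have $d$ elements, and $\hat H$ is injective on the fiber which
contains $S(a)\cup S(b)$. Hence $S(a)=S(b)$.

\smallskip
By Lemma~\ref{lem:connected}, the set $S(e)$ therefore depends only on
the initial vertex of $e$. In other words, if $Y$ contains one edge at
a vertex of $\hat\Gamma$, it contains all of them. Since $\hat\Gamma$
is connected, $\hat\Gamma=Y$, and so the cover is finite.
\end{proof}

\section{Attractors and gate indices}\label{sec:index}

In the next two lemmas, $H$ is a lift of $h^t$ for some $t\geq1$, and
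$\Phi$ is the associated automorphism.

\begin{lem}\label{lem:center}
If $a(\Phi)\geq3$, then $H$ fixes a vertex $v_\Phi$ of $T$ such that
the rays from $v_\Phi$ to the attractors of $\Phi$ start in pairwise
distinct gates.
\end{lem}

\begin{proof}
Let $X\neq X'$ be attractors. By (F3) there is $w\neq1$ with
$\Phi^n(w^-)\to X$ and $\Phi^n(w^+)\to X'$. The points
$\Phi^n(w^\pm)$ are the ends of the axis of $\Phi^n(w)$. So every
finite segment of the line from $X$ to $X'$ lies on this axis for
large $n$, and Proposition~\ref{prop:loops} shows that the line is
legal. Its $H$-image is then a reduced line with the same ends, so $H$
maps the line onto itself.

Three distinct attractors determine three such lines, which have
exactly one common point. Call this vertex a {\em center}; it is fixed
by $H$. Suppose that $v\neq v'$ are centers. Choose one attractor
beyond $v$ as seen from $v'$, and one beyond $v'$ as seen from $v$.
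The line between them contains the segment from $v$ to $v'$. This
segment is thus legal, and $H$ stretches it while fixing its
endpoints, which is impossible.

So there is a single center $v_\Phi$. It lies on the line between any
two attractors, as one sees by adding a third. Since these lines are
legal, the claim follows.
\end{proof}

\begin{lem}\label{lem:ray}
If $H$ fixes a vertex $v$ of $T$ and a gate at $v$, then some ray from
$v$ which starts in this gate ends at an attractor of $\Phi$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(d), $DH$ sends the whole gate to one of its
edges $e$. Thus $H(e)$ begins with $e$, and the nested legal paths
$H^n(e)$ form a ray. Let $v=x_0,x_1,\dots$ be its vertices and $X$ its
end. For each $i$ we have $H(x_i)=x_j$ with $j\geq2i$.

Let $U_i$ be the component of $T\smallsetminus\{x_i\}$ that contains
$x_{i+1}$. As $H$ is a quasi-isometry, there is an integer $C\geq 0$
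such that points at distance greater than $C$ have distinct images.
The connected set $H(U_{i+C})$ therefore avoids $H(x_i)=x_j$. It also
contains a tail of the ray, so it lies in $U_j\subset U_{2i}$. Hence
$H(U_r)\subset U_{r+1}$ for all $r>2C$. The closures of the $U_r$ in
$T\cup\partial T$ form a neighborhood basis of $X$, so $X$ is an
attractor.
\end{proof}

\begin{rem}
Lemma~\ref{lem:center} uses only pointwise attraction in $\partial T$,
while Lemma~\ref{lem:ray} gives uniform attraction in $T\cup\partial
T$. The count below is thus the same for either notion of attractor.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}(a), the homotopy equivalence $h$ is a train
track map. A proper free factor is finitely generated and has infinite
index, so $\phi$ is iwip by Proposition~\ref{prop:finite-index}. This
proves (1), and (2) is Corollary~\ref{cor:no-inp}.

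For (3), note that $f$ and $h$ induce the same maps on vertices and on
gates, by Lemma~\ref{lem:basic}(c), and recall that the maps
$\G_v\to\G_{f(v)}$ are injective. So for all sufficiently divisible
$t$, the map $h^t$ fixes every essential vertex and every gate at such
a vertex. Fix such a $t$, and call a vertex of $T$ essential if its
image in $\Gamma$ is.

For each essential vertex $v$ of $T$, let $H_v$ be the unique lift of
$h^t$ that fixes $v$, and let $\Phi_v$ be the associated automorphism.
Lemma~\ref{lem:ray} gives an attractor of $\Phi_v$ through each of the
$|\G_v|\geq3$ gates at $v$. Hence $v$ is the vertex $v_{\Phi_v}$ of
Lemma~\ref{lem:center}, and by that lemma there are no other
attractors. Thus
\[
\ind(\Phi_v)=\frac{|\G_v|}{2}-1>0 .
\]
Conversely, let $\Phi$ represent $\phi^t$ with $\ind(\Phi)>0$, that
is, with $a(\Phi)\geq3$. By Lemma~\ref{lem:center}, the vertex
$v_\Phi$ has at least three gates and is fixed by the lift associated
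to $\Phi$. So it is essential, and $\Phi=\Phi_{v_\Phi}$.

Therefore $v\mapsto\Phi_v$ is a bijection from the essential vertices
of $T$ to the representatives of $\phi^t$ with positive index. For
$w\in\FN$ we have $H_{wv}=wH_vw^{-1}$, so $\Phi_{wv}$ is the conjugate
of $\Phi_v$ by the inner automorphism defined by $w$. The bijection
thus matches $\FN$-orbits, that is, essential vertices of $\Gamma$,
with isogredience classes. Hence the index list of $\phi^t$ is the
gate index list of $f$.
\end{proof}

\end{document}
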